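\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathbf{H}}

\title{P\'{o}lya Frequency Sequences on Lattice Lines\\ of Stable Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coefficients of a bivariate stable polynomial with nonnegative coefficients are shown to form a P\'{o}lya frequency sequence along every lattice line, whatever its slope. For products of nonnegative linear forms in any number of variables, the same holds on every line along which only one exponent decreases, and on every line along which at most four exponents vary. We also show that a linear map sends all stable ternary forms with nonnegative coefficients to P\'{o}lya frequency sequences as soon as it does so for products of linear binomials. The proofs combine an induction on the complex arguments of real-rooted polynomials with rank-one reductions of determinantal representations.
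\end{abstract}

\section{Introduction}
A finitely supported nonnegative sequence $u_j,\ j\in\Z$, is a {\it P\'{o}lya frequency} (PF) sequence if all minors of the matrix $(u_{j-i})$ are nonnegative. Equivalently \cite{ASW}, $\sum_j u_jt^j$ vanishes identically or has only real zeros. A nonzero PF sequence is log-concave and unimodal, and up to a shift and a normalization it is the distribution of a sum of independent Bernoulli variables. In several variables, a real polynomial is {\it stable} if it does not vanish when all variables lie in the open upper half-plane. We call it {\it nonnegative stable} if, in addition, its coefficients are nonnegative. Products of nonnegative linear forms, nonzero determinants of positive semidefinite pencils, spanning tree polynomials and generating polynomials of strongly Rayleigh measures are all of this kind; see \cite{BBL, W}.

Su and Wang \cite{SW} studied the sequences on rays of Pascal's triangle and conjectured that those crossing the whole triangle are PF. Yu \cite{Y} proved this with a planar network, treated the Delannoy numbers in the same way, and asked about other classical triangles. Two recent advances address large classes of arrays. The coefficients of a Harnack polynomial give a polynomial with only real zeros on every lattice line (Kornev \cite{K}, Corollary 4.2.2; see also \cite{H}). Leake and Mohammadi Yekta \cite{LM} have shown that lattice point counts of totally unimodular polytopes are log-concave along every line, which settles the line version of a question of Barvinok.

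Much less is known about the coefficient array of a bivariate nonnegative stable polynomial, which is in general not a Harnack polynomial. The PF property is standard on lines parallel to a side of the coefficient triangle, and in the diagonal direction it can be deduced from the Lieb--Sokal lemma \cite{LS}. For a product $p(x)q(y)$ it follows from Mal\'{o}'s theorem \cite{M}. For general polynomials and general slopes, only inequalities of log-concavity type seem to have been available \cite{Br, G, Sp}. Our main result covers all slopes.

\begin{theorem}
\label{thm1}
Let $\sum_{n,k} c(n,k)x^ny^k$ be a nonnegative stable polynomial. For all integers $n,\ k,\ a,\ b$ with $(a,b)\neq(0,0)$, the sequence $c(n+ja,\,k+jb),\ j\in\Z$, is a PF sequence.
\end{theorem}

For example, color the edges of a connected graph red, blue and green. The numbers of spanning trees with $n+ja$ red and $k+jb$ blue edges form a PF sequence. More generally, let $X$ and $Y$ count the points of a strongly Rayleigh process in two disjoint finite sets. If $(X,Y)$ is conditioned to lie on a rational line, then its position on that line is, up to a shift, a sum of independent Bernoulli variables. It is therefore asymptotically normal whenever its variance tends to infinity; see \cite{GLP} for unconditioned limit theorems.

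The sign condition cannot be dropped: $(1-x^2)(1-y^2)$ is stable, but its diagonal is $1+t^2$. Thus restriction to a line is not a stability preserver in the sense of Borcea and Br\"{a}nd\'{e}n \cite{BB1}. Nor is it enough to assume real zeros in each variable for positive values of the other, since the coefficient of $y$ in $(x+y)(1+xy)$ is $1+x^2$.

Our second result allows any number of variables. A {\it form} is a homogeneous polynomial, and {\it linear forms} are always taken to have nonnegative coefficients.

\begin{theorem}
\label{thm2}
Let $F(x_1,\ldots,x_d)=\sum_\alpha c_\alpha x^\alpha$ be a product of linear forms or, more generally, a product of factors each of which is a nonnegative stable ternary form evaluated at three linear forms. Let $\alpha, v\in\Z^d$ with $v\neq 0$ and $\sum_i v_i=0$. Suppose that $v$ has only one negative coordinate, or only one positive coordinate, or at most four nonzero coordinates. Then $c_{\alpha+jv},\ j\in\Z$, is a PF sequence.
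\end{theorem}

In particular, every diagonal of a product of nonnegative affine functions is PF. If $F$ is the product of $x_a+x_b$ over the edges $ab$ of a multigraph, then $c_\alpha$ counts the orientations with outdegree sequence $\alpha$. For bipartite graphs these are zero-one matrices with prescribed margins and prescribed zeros. For such counts, and for the directions listed, Theorem \ref{thm2} strengthens the log-concavity in \cite{LM} to the PF property. No planarity is required.

Theorems \ref{thm1} and \ref{thm2} are proved in Sections 2 and 3, respectively. Both proofs reduce the problem to products of very simple linear forms. One of the reductions applies to arbitrary linear maps, and yields the following result of P\'{o}lya--Schur type. A {\it binomial} is a linear form that involves at most two variables.

\begin{theorem}
\label{thm3}
Let $T$ be a linear map from the real ternary forms of degree $n$ to the finitely supported real sequences. If $T$ sends every product of $n$ binomials to a PF sequence, then it sends every nonnegative stable ternary form of degree $n$ to a PF sequence.
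\end{theorem}

Throughout, $\HH$ is the open upper half-plane, coefficients outside the support of a polynomial are zero, and a sequence $(u_j)$ is identified with $\sum_j u_jt^j$.

\section{Proof of Theorem \ref{thm1}}
Write $\PP$ for the set of finitely supported PF sequences. It consists of $0$ and the Laurent polynomials
\begin{equation}
\label{form}
g(t)=c\,t^m\prod_i(1+\rho_it),\qquad c>0,\quad m\in\Z,\quad \rho_i>0.
\end{equation}
We need three classical closure properties. The first follows by taking a submatrix of $(u_{j-i})$ or of its transpose. The second is due to Mal\'{o} \cite{M} and the third to Schur \cite{Sc}.

\begin{lemma}
\label{classical}
Let $(u_j),\ (u'_j)\in\PP$. Then
\begin{itemize}
\item[(i)] $(u_{k+jb})\in\PP$ for all integers $k$ and $b\neq 0$;
\item[(ii)] $(u_ju'_j)\in\PP$;
\item[(iii)] $(j!\,u_ju'_j)\in\PP$, provided that both sequences vanish for $j<0$.
\end{itemize}
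\end{lemma}

For $g$ as in (\ref{form}), define the {\it phase}
$$\theta_g(t)=m\arg t+\sum_i\arg(1+\rho_it),\qquad t\in\HH,$$
where each argument lies in $(0,\pi)$. This is the unique continuous argument of $g$ on $\HH$ that tends to $0$ as $t\to 1$. Call $g,h\in\PP$ {\it compatible} if $\lambda g+\mu h\in\PP$ for all $\lambda,\mu\geq 0$. The next lemma is a version of a result of Chudnovsky and Seymour \cite{CS}; compare also the edge theorem of \cite{BHH}. We give a proof because the bound on the phase is needed.

\begin{lemma}
\label{compat}
Let $g_1,\ldots,g_r$ be nonzero elements of $\PP$. They are pairwise compatible if and only if $|\theta_{g_i}-\theta_{g_k}|<\pi$ on $\HH$ for all $i,k$. In that case $g=g_1+\cdots+g_r$ belongs to $\PP$, and
$$\min_i\theta_{g_i}\leq\theta_g\leq\max_i\theta_{g_i}\quad {\rm on}\ \HH.$$
\end{lemma}
{\bf Proof.} If $g_i$ and $g_k$ are compatible, then $g_i/g_k$ takes no negative value on $\HH$. The continuous function $\theta_{g_i}-\theta_{g_k}$ therefore omits $\pm\pi$. It tends to $0$ as $t\to1$, so it stays in $(-\pi,\pi)$.

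Conversely, assume these bounds. For each $t\in\HH$ the nonzero numbers $g_i(t)$ lie in the sector with arguments from $\min_i\theta_{g_i}(t)$ to $\max_i\theta_{g_i}(t)$, whose opening is less than $\pi$. Any nontrivial nonnegative combination of them is a nonzero point of this sector. Such a combination has nonnegative coefficients and no zeros in $\HH$, so it belongs to $\PP$. Finally, the argument of $g(t)$ chosen in the above range is continuous and tends to $0$ as $t\to1$. Hence it equals $\theta_g(t)$. \qed

\begin{lemma}
\label{laguerre}
Let $\kappa$ be real and $s\geq0$. If $g=\sum_j u_jt^j$ and $\tilde g=\sum_j(\kappa+sj)u_jt^j$ are nonzero elements of $\PP$, then $\theta_g\leq\theta_{\tilde g}$ on $\HH$.
\end{lemma}
{\bf Proof.} By (\ref{form}),
$$\frac{\tilde g(t)}{g(t)}=\kappa+sm+s\sum_i\frac{\rho_it}{1+\rho_it}.$$
If this is constant, then the constant is positive and the phases agree. Otherwise it has positive imaginary part on $\HH$. Then $\theta_{\tilde g}-\theta_g$ stays in a single interval $(2l\pi,(2l+1)\pi)$, and letting $t\to1$ gives $l=0$. \qed

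Now fix $\alpha,v\in\Z^d$ with $v\neq0$ and $\sum_iv_i=0$, together with weights $w_j\geq0,\ j\in\Z$. For a form $F=\sum_\beta c_\beta x^\beta$ put
$$S(F)=\sum_{j\in\Z}w_j\,c_{\alpha+jv}\,t^j.$$
Call an index $a$ a {\it source} if $v_a>0$ and a {\it sink} if $v_a<0$. A linear form is {\it trivial} if it is a multiple of one variable. It is {\it simple} if it is trivial or equals $\lambda x_a+\mu x_b$ with $a$ a source and $b$ a sink. The following reduction is the main step. Bounding arguments inductively, in order to rule out cancellation, is in the spirit of Barvinok's work on partition functions \cite{Ba}.

\begin{lemma}
\label{key}
If $S$ maps every product of simple linear forms into $\PP$, then it maps every product of linear forms into $\PP$.
\end{lemma}
{\bf Proof.} Let $F\neq 0$ be a product of linear forms, of which $N$ are nontrivial and $r$ are not simple. We use induction on $(N,r)$, ordered lexicographically. The case $r=0$ is the hypothesis. For $r>0$ write
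$$F=\ell_0h,\qquad h=x^\gamma\ell_1\cdots\ell_{N-1},$$
where $\ell_0$ is not simple and $\ell_1,\ldots,\ell_{N-1}$ are nontrivial. By induction, each $g_a=S(x_ah)$ belongs to $\PP$. Since $S(F)$ is a nonnegative combination of the $g_a$, by Lemma \ref{compat} it suffices to show that $g_a$ and $g_b$ are compatible whenever $a\neq b$ and both are nonzero.

If one of $a,b$ is a source and the other a sink, this is the induction hypothesis for $(\lambda x_a+\mu x_b)h$. For every other pair it follows from Lemma \ref{compat} and the implication
\begin{equation}
\label{claim}
v_b\geq0\ \ {\rm or}\ \ v_a\leq0\quad\Longrightarrow\quad \theta_{g_a}<\theta_{g_b}+\pi\ \ {\rm on}\ \HH,
\end{equation}
applied to both $(a,b)$ and $(b,a)$.

To prove (\ref{claim}), put $p_i=S(x_ax_bh/\ell_i)$ for $1\leq i\leq N-1$. For $\lambda,\mu\geq0$ and $i\neq k$ we have
\begin{align*}
\lambda p_i+\mu p_k&=S\big(x_ax_b\,(\lambda\ell_k+\mu\ell_i)\,h/(\ell_i\ell_k)\big),\\
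\lambda p_i+\mu g_b&=S\big(x_b\,(\lambda x_a+\mu\ell_i)\,h/\ell_i\big),\\
\lambda p_i+\mu g_a&=S\big(x_a\,(\lambda x_b+\mu\ell_i)\,h/\ell_i\big).
\end{align*}
Each product on the right has fewer than $N$ nontrivial factors. Thus the $p_i$ lie in $\PP$, and they are compatible with one another, with $g_a$ and with $g_b$.

Suppose first that $v_b\geq0$, and write $g_a=\sum_ju_jt^j$ and $\partial_b=\partial/\partial x_b$. By the product rule,
$$(x_b\partial_b-\gamma_b)(x_ah)=\sum_i(\partial_b\ell_i)\,x_ax_bh/\ell_i,$$
where the $\partial_b\ell_i$ are nonnegative constants. Applying $S$ gives
\begin{equation}
\label{euler}
\tilde g:=\sum_j(\alpha_b-\gamma_b+jv_b)\,u_jt^j=\sum_i(\partial_b\ell_i)\,p_i.
\end{equation}
By Lemma \ref{compat}, $\tilde g\in\PP$. If $\tilde g\neq0$, then Lemmas \ref{laguerre} and \ref{compat} yield
$$\theta_{g_a}\leq\theta_{\tilde g}\leq\max_{i:\,p_i\neq0}\theta_{p_i}<\theta_{g_b}+\pi.$$
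If $\tilde g=0$, then by (\ref{euler}) every exponent $j$ occurring in $g_a$ satisfies $\alpha_b+jv_b=\gamma_b$. Every exponent occurring in $g_b$ satisfies $\alpha_b+jv_b>\gamma_b$, because $x_b^{\gamma_b+1}$ divides $x_bh$. Hence $v_b>0$, $g_a$ is a monomial, and its exponent is less than all exponents of $g_b$. This gives $\theta_{g_a}<\theta_{g_b}$.

Suppose next that $v_a\leq0$. Replace $v$ by $-v$ and $w_j$ by $w_{-j}$. Each of the Laurent polynomials $g(t)$ above becomes $g(1/t)$, whose phase is $-\theta_g(1/\bar t\,)$, and all compatibilities are preserved. The previous case, with $a$ and $b$ interchanged, now gives $-\theta_{g_b}<-\theta_{g_a}+\pi$. This proves (\ref{claim}). \qed

\begin{lemma}
\label{onesink}
If $F=\sum_\beta c_\beta x^\beta$ is a product of linear forms and $v$ has only one sink or only one source, then $(c_{\alpha+jv})\in\PP$.
\end{lemma}
{\bf Proof.} Replacing $v$ by $-v$ if necessary, let $d$ be the only sink. By Lemma \ref{key} with $w_j=1$, we may assume that all factors of $F$ are simple. Then
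$$F=x^\gamma\prod_{a:\,v_a>0}\ \sum_uf_a(u)\,(x_a/x_d)^u,$$
where each sequence $f_a$ is in $\PP$. Either $c_{\alpha+jv}=0$ for all $j$, or
$$c_{\alpha+jv}=\prod_{a:\,v_a>0}f_a(\alpha_a-\gamma_a+jv_a),\qquad j\in\Z.$$
Parts (i) and (ii) of Lemma \ref{classical} finish the proof. \qed

It remains to pass from products of linear forms to general stable forms. We use two facts about determinants. First, if $A,B,C$ are real positive semidefinite matrices, then
\begin{equation}
\label{det}
\det(xA+yB+zC)
\end{equation}
is stable or zero \cite{BB2}, and its coefficients are nonnegative by the Cauchy--Binet formula.

Second, every nonnegative stable ternary form $F$ of degree $n\geq1$ can be written as (\ref{det}) with $n\times n$ positive semidefinite matrices whose sum is positive definite. Indeed, the Lax conjecture, proved in \cite{HV, LPR}, states that a ternary form of degree $n$ that is positive at $e$ and hyperbolic with respect to $e$ is the determinant of a real symmetric $n\times n$ linear pencil that is positive definite at $e$. Stability gives hyperbolicity with respect to $e=(1,1,1)$. Since $F>0$ on the open positive orthant, the pencil remains positive definite there, and so $A,B,C$ are positive semidefinite.

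Let the {\it width} $\omega(F)$ of a nonzero ternary form be the sum, over the three variables, of the difference between the largest and the smallest exponent of that variable in $F$. The next lemma lowers the width by extracting a linear term, much as in Foster's synthesis of reactances \cite{F}.

\begin{lemma}
\label{split}
Let $F$ be a nonnegative stable ternary form that is not a monomial. After a permutation of the variables we can write
$$F=F_0+(\lambda x+\mu y)G,\qquad\lambda,\mu>0,$$
where each of the forms $G,\ F_0+sxG$ and $F_0+syG$, $s\geq0$, is either zero or nonnegative stable of width less than $\omega(F)$.
\end{lemma}
{\bf Proof.} We may divide out a monomial and assume that no variable divides $F$. Let $n\geq 1$ be the degree of $F$, and let $d_x,d_y,d_z$ be its degrees in the separate variables, so that $\omega(F)=d_x+d_y+d_z$. Since $z$ does not divide $F$, we have $d_x+d_y\geq n$, and similarly for the other two pairs.

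Suppose that one of these inequalities is strict, say $d_x+d_y>n$. Write $F$ as in (\ref{det}). Then $d_x$ is the degree of $F(x,1,1)=\det((x-1)A+(A+B+C))$, which is the rank of $A$. Likewise $d_y$ and $d_z$ are the ranks of $B$ and $C$. Hence the ranges of $A$ and $B$ share a unit vector $u$.

Write $u=A\xi$ and $\lambda=1/(\xi^TA\xi)$. By the Cauchy--Schwarz inequality, $A'=A-\lambda uu^T$ is positive semidefinite. Its kernel contains both $\xi$ and the kernel of $A$, so its rank is less than $d_x$. Define $B'=B-\mu uu^T$ in the same way, and put
$$M=xA'+yB'+zC,\qquad F_0=\det M.$$
Let $G$ be the determinant of the compression of $M$ to $u^\perp$, with $G=1$ if $n=1$. Then $\det(M+\tau uu^T)=F_0+\tau G$ for all $\tau$, and so $F=F_0+(\lambda x+\mu y)G$. The forms $G$, $F_0+sxG$ and $F_0+syG$ are determinants of positive semidefinite pencils. The degree of such a determinant in a variable is at most the rank of the corresponding matrix. In each of the three pencils the ranks add up to less than $d_x+d_y+d_z$, as required.

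In the remaining case $d_x=d_y=d_z=m$, where $n=2m$. Consider the linear involution
$$P\longmapsto P^*=(xyz)^mP(1/x,1/y,1/z)$$
on real polynomials of degree at most $m$ in each variable. It preserves nonnegative stability and width. The form $F^*$ has total degree $m$, has degree $m$ in each variable, and is divisible by no variable. Since $2m>m$, the first case gives $F^*=F_0+(\lambda x+\mu y)G$, with $G$ of degree $m-1$. Put $G'=x^{m-1}y^{m-1}z^mG(1/x,1/y,1/z)$. Then $(xG)^*=yG'$ and $(yG)^*=xG'$, and
$$F=F_0^*+(\mu x+\lambda y)G'$$
is the desired decomposition. \qed

\medskip
{\bf Proof of Theorem \ref{thm3}.} We show by induction on $\omega(F)$ that $T(QF)\in\PP$ whenever $F$ is a nonnegative stable ternary form and $Q$ is a product of $n-\deg F$ binomials. If $\omega(F)=0$, then $F$ is a monomial and this is the hypothesis. Otherwise decompose $F$ as in Lemma \ref{split}, and consider
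$$T(QF_0),\qquad T(QxG),\qquad T(QyG).$$
The last two are compatible, by the induction hypothesis for $G$ with one more binomial included in $Q$. The first is compatible with each of the others, by the induction hypothesis for $F_0+sxG$ and $F_0+syG$. Lemma \ref{compat} gives $T(QF)\in\PP$. Taking $Q=1$ proves the theorem. \qed

\medskip
{\bf Proof of Theorem \ref{thm1}.} The homogenization of a nonnegative stable polynomial is again stable (\cite{BBL}, Theorem 4.5). Our sequence therefore consists of the coefficients of a nonnegative stable ternary form along a line with direction $v=(a,b,-a-b)$. This vector has only one sink or only one source. By Lemma \ref{onesink}, restriction to the line maps every product of binomials into $\PP$, and Theorem \ref{thm3} applies. \qed

\section{Proof of Theorem \ref{thm2}}
We keep the notation $S$, with arbitrary weights. The two reductions of Section 2 can be combined as follows.

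\begin{lemma}
\label{both}
If $S$ maps every product of simple linear forms into $\PP$, then $S(F)\in\PP$ for every $F$ as in Theorem \ref{thm2}.
\end{lemma}
{\bf Proof.} Use induction on the number of factors of $F$ that are not linear forms. If there are none, apply Lemma \ref{key}. Otherwise write $F=G(\ell_1,\ell_2,\ell_3)R$, where $G$ is a nonnegative stable ternary form giving one such factor. By induction, the linear map $P\mapsto S(P(\ell_1,\ell_2,\ell_3)R)$ sends products of binomials into $\PP$. By Theorem \ref{thm3} it sends $G$ into $\PP$. \qed

Lemmas \ref{onesink} and \ref{both} prove Theorem \ref{thm2} when $v$ has only one sink or only one source. For the remaining case we need the following result, which contains the closure of $\PP$ under convolution, under termwise products and under passage to arithmetic progressions.

\begin{theorem}
\label{cycle}
Let $f_1,\ldots,f_r$ be finitely supported PF sequences, and let $s_1,\ldots,s_r$ be integers, not all equal. Then
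$$\sum_{u\in\Z}\ \prod_{i=1}^rf_i(u+js_i),\qquad j\in\Z,$$
is a PF sequence. In particular, so is $\sum_u\prod_i\binom{n_i}{k_i+u+js_i}$ for any integers $n_i\geq0$ and $k_i$.
\end{theorem}
{\bf Proof.} Number the sequences so that $s_1\leq\cdots\leq s_r$, and read subscripts modulo $r$. After multiplication by a monomial,
$$\prod_{i=1}^r\ \sum_{u_i}f_i(u_i)\,(x_i/x_{i+1})^{u_i}$$
becomes a product of linear forms. The exponent of $x_i$ in a term of its expansion is $u_i-u_{i-1}$. Hence the given sum is the coefficient of $x^{jv}$, where $v_i=s_i-s_{i-1}$. The only negative coordinate of $v$ is $v_1=s_1-s_r$, so Lemma \ref{onesink} applies. \qed

\medskip
To finish the proof of Theorem \ref{thm2}, let $v$ have exactly two sources $1,2$ and exactly two sinks $3,4$. By Lemma \ref{both} we may take $F$ to be a product of simple linear forms, so that
$$F=x^\gamma\prod_{a=1,2}\ \prod_{b=3,4}\ \sum_uf_{ab}(u)\,(x_a/x_b)^u,\qquad f_{ab}\in\PP.$$
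Put $\beta=\alpha-\gamma$. Either $c_{\alpha+jv}=0$ for all $j$, or
$$c_{\alpha+jv}=\sum_uf_{13}(u)\,f_{14}(\beta_1+jv_1-u)\,f_{23}(-\beta_3-jv_3-u)\,f_{24}\big(u+\beta_2+\beta_3+j(v_2+v_3)\big).$$
After shifting and reversing the sequences $f_{ab}$, this is the sum in Theorem \ref{cycle} with slopes $0,\ -v_1,\ v_3$ and $v_2+v_3$. These are not all equal, and Theorem \ref{thm2} is proved.

\medskip
{\bf Remark.} The freedom to choose the weights in Lemma \ref{both} gives a result on differential operators of any order.

\begin{theorem}
\label{exp}
Let $F$ be as in Theorem \ref{thm2}, let $k\geq1$, and let $\xi,e_1,\ldots,e_k\in[0,\infty)^d$. If $D_i$ denotes the derivative in the direction $e_i$, then
$$\sum_{j\geq0}\frac{t^j}{j!}\,(D_1\cdots D_k)^jF(\xi)$$
vanishes identically or has only real zeros.
\end{theorem}
{\bf Proof.} Let $n=\deg F$. The form $\tilde F=F(y_1e_1+\cdots+y_ke_k+z\xi)$ is again as in Theorem \ref{thm2}. Take $\alpha=(0,\ldots,0,n)$ and $v=(1,\ldots,1,-k)$, with $w_j=(j!)^{k-1}$ for $j\geq0$ and $w_j=0$ otherwise. By Taylor's formula, the polynomial in question is $S(\tilde F)$. On a product of $n$ simple linear forms, $S$ takes the value $\sum_{j\geq 0}(j!)^{k-1}f_1(j)\cdots f_k(j)t^j$, where the $f_i\in\PP$ vanish at negative indices. This lies in $\PP$ by $k-1$ applications of Lemma \ref{classical}(iii). Now use Lemma \ref{both}. \qed

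For instance, let $B_1,\ldots,B_k$ be subsets of $\{1,\ldots,d\}$, and let $m_j$ be the number of sets of $j$ pairwise disjoint systems of distinct representatives of $(B_1,\ldots,B_k)$. Take $F=x_1\cdots x_d$ and $\xi=(1,\ldots,1)$, and let $e_i$ be the indicator vector of $B_i$. Then $\sum_jm_jt^j$ has only real zeros. For $k=2$ this is a case of the Heilmann--Lieb theorem \cite{HL}. For $k\geq3$ it is a statement about hypergraph matching polynomials, which in general do have nonreal zeros.

We have not settled whether Theorem \ref{thm1} extends to all nonnegative stable polynomials in three or more variables, nor whether the restriction on $v$ in Theorem \ref{thm2} can be removed. Lemma \ref{both} reduces the second question to weighted orientations of bipartite multigraphs. A positive answer would imply that the numbers of $j$-regular spanning subgraphs of any bipartite graph form a PF sequence.

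\end{document}
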